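\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{A short proof that the homotopy groups of $S^2$ are non-zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\pi_n(S^2)\neq 0$ for all $n\geq 2$ by comparing two
Adams operations on a complex with three cells.
\end{abstract}
\maketitle

\section{Introduction}

Curtis \cite{Curtis} showed that no group $\pi_n(S^4)$ with $n\geq 4$
vanishes, and that $\pi_n(S^2)$, $n\geq 2$, can vanish only if
$n\equiv 1 \bmod 8$. The sphere $S^5$ was treated by Mahowald
\cite{Mahowald} and Mori \cite{Mori}. The last residue class for $S^2$
was settled by Ivanov, Mikhailov and Wu \cite{IMW}, who noted that it is
also covered by a result of Gray \cite[Theorem 12(e)]{Gray}. Together
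these results give the following theorem, for which we offer a simpler
proof.

\begin{theorem}\label{main}
The group $\pi_n(S^2)$ is non-zero for every $n\geq 2$.
\end{theorem}

As $\pi_2(S^2)=\mathbb Z$ and the Hopf map induces isomorphisms
$\pi_n(S^3)\cong\pi_n(S^2)$ for $n\geq 3$, we may work with $S^3$.

The proof in \cite{IMW} quotes Curtis's theorem, which was obtained with
an unstable Adams spectral sequence. It then finds $p$-torsion in
$\pi_{2(p-1)k+1}(S^3)$ by two arguments, chosen according to the residue
of $k$ modulo $p$. One uses the Cohen--Moore--Neisendorfer map. The other
uses Toda's results on iterated suspensions and a computation in the
lambda algebra. We replace both by Proposition \ref{key}, an elementary
calculation which shows at once that the composite of Toda elements
$$
\alpha_k\circ\alpha_1\in\pi_{2(p-1)(k+1)+1}(S^3)
$$
is non-zero for every odd prime $p$ and every $k\geq 1$.

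A reader who grants Curtis's theorem and the classical fact that
$\alpha_k$ has $e$-invariant of order $p$ needs nothing more. We assume
neither. The same proposition works at the prime $2$, and we prove the
whole theorem from standard $K$-theory, Adams's paper \cite{Adams} and
low-dimensional facts from Toda's book \cite{Toda}. No spectral sequence
is computed.

We do not claim new elements of $\pi_*(S^3)$: the families related to the
image of $J$ are well understood
\cite{Bendersky,Gray,Mahowald,Thompson}. The closest predecessor of
Proposition \ref{key} that we know is Mori's criterion
\cite[Lemma 4.1]{Mori}, which detects a composite from the $e$-invariants
of its factors. In the form quoted in \cite[\S 3]{IMW}, it applies to
$\Sigma(\alpha_k\circ\alpha_1)$ only when $p$ divides $k+1$. We gain the
missing factor of $p$ from the divisibility of $\psi^p$ by $p$ on a
suspension. Playing the congruence $\psi^px\equiv x^p \bmod p$ against a
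second operation is the idea of Adams and Atiyah \cite{AA}. The operation
$\psi^p/p$ underlies Bousfield's calculation of $v_1$-periodic homotopy
groups \cite{Bousfield}, and Bendersky and Davis \cite{BD} used Adams
operations to determine composites in such groups. Lemmas \ref{moore} and
\ref{eta} are essentially due to Adams \cite[\S\S 7, 12]{Adams}, and the
use of the Hopf invariant in Section 3 follows Curtis's method.

\section{Adams operations and composites}

Let $K$ denote reduced complex $K$-theory, and put $K^1(Y)=K(\Sigma Y)$.
We write $C_f$ for the mapping cone of $f$ and $v_p$ for the $p$-adic
valuation. Let $X$ be a finite connected complex with cells in even
dimensions only. Then $K(X)$ is free abelian, with one generator for each
cell of positive dimension. The Chern character embeds it in
$H^*(X;\mathbb Q)$, and $\psi^k$ corresponds to multiplication by $k^j$ on
$H^{2j}$. When $X$ has a single $2j$-cell, $u_j$ denotes a generator of
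$H^{2j}(X;\mathbb Z)$.

For $f\colon S^{2b-1}\to S^{2a}$ with $b>a$, the group $K(C_f)$ has a basis
$x,y$ with
$$
\ch x=u_a+\varepsilon u_b,\qquad \ch y=u_b.
$$
The class $e(f)\in\mathbb Q/\mathbb Z$ of $\varepsilon$ is the complex
$e$-invariant \cite[\S 7]{Adams}. It depends only on the stable class of
$f$ and defines homomorphisms $e\colon\pi^S_{2r-1}\to\mathbb Q/\mathbb Z$.
We apply it to any map of spheres of odd stem; its sign will not matter.
If $v_p(\varepsilon)<0$, this valuation depends only on $e(f)$, and we
denote it by $v_p(e(f))$.

\begin{proposition}\label{key}
Let $p$ be a prime, let $2<a<b$, and put
$t=v_p\bigl((p+1)^{b-a}-1\bigr)$. Suppose that $a\geq t+2$ and that the
maps
$$
S^{2b-3}\xrightarrow{\ g\ }S^{2a-2}\xrightarrow{\ f\ }S^3
$$
satisfy $v_p(e(f))=-1$ and $v_p(e(g))=-t$. Then $f\circ g\neq 0$.
\end{proposition}

\begin{proof}
Suppose that $f\circ g=0$. Then $f$ extends to a map $C_g\to S^3$. Let
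$$
X=S^4\cup e^{2a}\cup e^{2b}
$$
be the suspension of the mapping cone of this extension. It contains
$\Sigma C_f$ as a subcomplex, and $X/S^4=\Sigma^2C_g$. Hence $K(X)$ has a
basis $x,y,z$ with
$$
\ch x=u_2+\varepsilon u_a+(\varepsilon\delta+s)u_b,\qquad
\ch y=u_a+\delta u_b,\qquad \ch z=u_b,
$$
where $\varepsilon$ and $\delta$ represent $\pm e(f)$ and $\pm e(g)$, and
$s$ is some rational number. Comparing Chern characters gives
$\psi^kx=k^2x+\varepsilon(k^a-k^2)y+c_kz$, where
\begin{equation}\label{ck}
c_k=s\,(k^b-k^2)+\varepsilon\delta\,(k^b-k^a).
\end{equation}
Every $c_k$ is therefore an integer, and $v_p(\varepsilon\delta)=-t-1$.

Take $k=p$. Since $X$ is a suspension, products in $K(X)$ vanish, so
$\psi^px\equiv x^p=0 \bmod p$. Thus $p$ divides $c_p$. The second term of
\eqref{ck} has valuation $a-t-1\geq 1$, so the first also has valuation at
least $1$. This means that $v_p(s)\geq -1$.

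Now take $k=p+1$. Then $p$ divides $k^b-k^2$, so the first term of
\eqref{ck} is $p$-integral. The second has valuation $(-t-1)+t=-1$. Hence
$c_{p+1}$ is not an integer, a contradiction.
\end{proof}

The first of the next two lemmas will supply maps $f$ to which the
proposition applies. Let $M^n=S^n\cup_p e^{n+1}$, and let
$i\colon S^n\to M^n$ be the inclusion.

\begin{lemma}\label{moore}
Let $n\geq 4$ be even and let $F\colon M^n\to S^3$ be a map. Then
$e(F\circ i)\neq 0$ if and only if
$F^*\colon K^1(S^3)\to K^1(M^n)=\mathbb Z/p$ is non-zero.
\end{lemma}

\begin{proof}
Put $f=F\circ i$. The map $\Sigma F$ extends to a map of mapping cones
$$
h\colon S^{n+2}\simeq C_{\Sigma i}\longrightarrow C_{\Sigma f},
$$
which has degree $\pm p$ on the top cell. Choose $x\in K(C_{\Sigma f})$
with $\ch x=u_2+\varepsilon u_{n/2+1}$, so that $\varepsilon$ represents
$e(f)$. Then $h^*x=\pm p\varepsilon$ in $K(S^{n+2})=\mathbb Z$. The
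restriction $K(C_{\Sigma i})\to K(\Sigma M^n)$ is reduction modulo $p$.
So $(\Sigma F)^*$ sends a generator of $K(S^4)$ to
$\pm p\varepsilon \bmod p$, and this is zero exactly when
$\varepsilon\in\mathbb Z$.
\end{proof}

The second lemma is needed only in dimensions $\equiv 0,7 \bmod 8$. It
uses Wood's equivalence $KO\wedge C_\eta\simeq KU$, where
$C_\eta=S^0\cup_\eta e^2$ (see \cite[\S 3]{Mathew}).

\begin{lemma}\label{eta}
If $\beta\in\pi^S_{8k+1}$ and $e(\beta)\neq 0$, then $\eta^2\beta\neq 0$.
\end{lemma}

\begin{proof}
Represent $\beta$ by a map $S^{8l+8k+1}\to S^{8l}$. If its Hurewicz image
in $\pi_{8k+1}KO$ were zero, a generator of $\widetilde{KO}(S^{8l})$ would
extend over $C_\beta$. The complexification of this extension could serve
as $x$ in the definition of $e$. Its Chern character lies in degrees
divisible by $4$, so we would get $e(\beta)=0$. Hence $\beta$ has non-zero
Hurewicz image. So does $\eta\beta$, because
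$\eta\colon\pi_{8k+1}KO\to\pi_{8k+2}KO$ is an isomorphism.

If $\eta^2\beta=0$, then $\eta\beta$ lifts along $C_\eta\to S^2$ to the
finite group $\pi^S_{8k+4}(C_\eta)$. The lift has zero Hurewicz image in
$\pi_{8k+4}(KO\wedge C_\eta)\cong\mathbb Z$. Then $\eta\beta$ has zero
Hurewicz image too, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

We quote four standard facts. Put $q=2p-2$ if $p$ is odd, and $q=8$ if
$p=2$.

\medskip\noindent (1) \cite[Theorem 1.7 and \S 12]{Adams}. For large $n$
there is a map $A\colon M^{n+q}\to M^n$ inducing an isomorphism in
$K$-theory. By the Freudenthal theorem it desuspends as long as
$n+q+1\leq 2n-1$, so such a map exists for every $n\geq q+2$.

\medskip\noindent (2) \cite[Chapter XIII and Theorem 7.2]{Toda},
\cite[\S 12]{Adams}. For odd $p$, the element $\alpha_1\in\pi_{2p}(S^3)$
has order $p$, and $e(\alpha_1)\neq 0$. Toda's element
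$\mu_3\in\pi_{12}(S^3)$ has order $2$, and $e(\mu_3)\neq 0$. (Indeed, $e$
is non-zero on $\pi_9^S$. This group is generated by the stable class of
$\mu_3$ and by the products $\nu^3$ and $\eta\epsilon$, on which $e$
vanishes.)

\medskip\noindent (3) \cite[Proposition 2.2 and (5.3)]{Toda}. The Hopf
invariant $H\colon\pi_n(S^3)\to\pi_n(S^5)$ satisfies
$H(\beta\circ\Sigma\gamma)=H(\beta)\circ\Sigma\gamma$, and there is an
element $\nu'\in\pi_6(S^3)$ with $H(\nu')=\eta_5$.

\medskip\noindent (4) \cite{Toda}. The group $\pi_3(S^3)$ is $\mathbb Z$,
and $\pi_n(S^3)=\mathbb Z/2$ for $n=4,5,7,8,11$.

\medskip
Let $f\in\pi_m(S^3)$ be one of the elements in (2), so that $m=2p$ for odd
$p$ and $m=12$ for $p=2$. In both cases $m\geq q+2$. Extend $f$ to
$F\colon M^m\to S^3$. By Lemma \ref{moore}, $F$ is non-zero on $K^1$. By
(1), the same holds for every composite
$$
M^{m+jq}\xrightarrow{A}\cdots\xrightarrow{A}M^{m+q}\xrightarrow{A}M^m
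\xrightarrow{F}S^3 .
$$
Restricting to the bottom cell and using Lemma \ref{moore} again, we get an
element of $\pi_{m+jq}(S^3)$ which is killed by $p$ and has non-zero
$e$-invariant. We name these elements
\begin{equation}\tag{A}
\alpha_k\in\pi_{2(p-1)k+2}(S^3)\quad(p\text{ odd}),\qquad
\mu(k)\in\pi_{8k+4}(S^3)\quad(p=2),\qquad k\geq 1.
\end{equation}
Their $e$-invariants have order $p$, and hence valuation $-1$.

Let $p$ be odd. Apply Proposition \ref{key} with $f=\alpha_k$ and with $g$
a suspension of $\alpha_1$. Here $b-a=p-1$, and $t=1$ since
$(p+1)^{p-1}\equiv 1-p \bmod p^2$. Also $a=(p-1)k+2\geq t+2$. Omitting
suspensions from the notation, we obtain
\begin{equation}\tag{B}
0\neq\alpha_k\circ\alpha_1\in\pi_{2(p-1)(k+1)+1}(S^3),\qquad k\geq 1.
\end{equation}

Let $p=2$, and let $\sigma\colon S^{15}\to S^8$ be the Hopf map. In
$K(C_\sigma)$ we have $x^2=\pm y$ and $\psi^2x=16x+240\varepsilon y$. So
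$240\varepsilon$ is odd, and $v_2(e(\sigma))=-4$. Apply Proposition
\ref{key} with $f=\mu(k)$ and with $g$ a suspension of $\sigma$. Here
$b-a=4$, $t=v_2(80)=4$ and $a=4k+3\geq t+2$. Therefore
\begin{equation}\tag{C}
0\neq\mu(k)\circ\sigma\in\pi_{8k+11}(S^3),\qquad k\geq 1.
\end{equation}

Finally, by (3) the Hopf invariant of
$\nu'\circ\Sigma^3(\mu(k)\circ\eta)$ has stable class $\eta^2\mu(k)$, which
is non-zero by Lemma \ref{eta}. Hence, for $k\geq 1$,
\begin{equation}\tag{D}
0\neq\nu'\circ\mu(k)\circ\eta\in\pi_{8k+8}(S^3),\quad\text{and so}\quad
0\neq\nu'\circ\mu(k)\in\pi_{8k+7}(S^3).
\end{equation}

Taking $3$ as the odd prime, we have found the following non-zero elements
of $\pi_n(S^3)$ for all $k\geq 1$:
$$
\begin{array}{c|cccccc}
n & 4k+2 & 4k+5 & 8k+4 & 8k+7 & 8k+8 & 8k+11\\ \hline
\text{element} & \alpha_k & \alpha_k\circ\alpha_1 & \mu(k) &
\nu'\circ\mu(k) & \nu'\circ\mu(k)\circ\eta & \mu(k)\circ\sigma
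\end{array}
$$
The only dimensions $n\geq 3$ missing from this table are $3,4,5,7,8$ and
$11$, and these are covered by (4). This proves Theorem \ref{main}. \qed

\medskip
We close with two remarks. First, the element in (B) has order $p$, because
$\alpha_1$ does. So (B) also recovers the finer statement of \cite{IMW}
that $\mathbb Z/p\subseteq\pi_{2(p-1)n+1}(S^3)$ for all odd primes $p$ and
all $n\geq 2$. Second, the proof of Proposition \ref{key} shows where the
target $S^3$ matters. For the target $S^{2n+1}$, the term $k^2$ in
\eqref{ck} becomes $k^{n+1}$, and the first step gives only
$v_p(s)\geq -n$. Indeed, at $p=3$ the composite $\alpha_1\circ\alpha_1$
already vanishes on $S^5$.

\end{document}
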